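\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbf C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\trdeg}{\operatorname{tr.deg}}

\begin{document}

\title[Zeta values and zeta zeros in characteristic zero]{Frobenius difference equations and algebraic independence of zeta values and zeta zeros in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

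\begin{abstract}
For each positive integer $n$, the Carlitz--Goss zeta function of $\FF_{p^r}[\theta]$ at the exponent $n$ has a canonical lift to characteristic zero. Over $\CC_p$ the lift is the $L$-function of a unit-root $\sigma$-module, and over $\CC$ it is a Ruelle zeta function. For algebraic $\theta$ with $|\theta|>1$ we prove that its zeros are simple. We also prove that, as $r$ and $n$ vary, all the zeros, the special values and the lifted Carlitz periods together are algebraically independent over $\QQ$. Over $\CC$ the values and periods remain independent when $p$ varies too. The main step is an analogue of Schanuel's conjecture for the underlying Fredholm determinants.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Difference equations and special values}
The algebraic relations among the Carlitz zeta values
\[
\sum_{a\in\FF_{p^r}[\theta]\ \mathrm{monic}}a^{-n}\in\FF_p((1/\theta))
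\]
are completely known. Chang and Yu \cite{CY} showed that for fixed $r$ they all follow from the Euler--Carlitz relations and the $p$-th power relations. Chang, Papanikolas and Yu \cite{CPY} showed that nothing new appears when $r$ varies. Both proofs rest on the theory of Frobenius difference equations in \cite{ABP} and \cite{Pap}.

These theorems concern Laurent series over a finite field. The classical questions behind them concern complex and $p$-adic numbers, and they ask about the zeros of zeta functions as well as their values. In this paper we answer both questions for the canonical lifts of the Carlitz--Goss zeta functions to characteristic zero.

\subsection{Lifted zeta functions}
Let $p$ be a prime. Let $\KK$ be $\CC$, or $\CC_v$ for a prime $v$ which may equal $p$. Fix an algebraic number $\theta\in\KK$ with $|\theta|>1$. Choose an embedding $\xi\mapsto[\xi]$ of $\overline{\FF}_p^{\times}$ into $\KK^\times$, and put $[0]=0$. A monic polynomial $a$ with roots $\xi_i$ has the Teichm\"uller lift $[a](\theta):=\prod_i(\theta-[\xi_i])$. For $q=p^r$ and $n\ge1$ we put
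\begin{gather*}
\zeta_r(n;x):=\sum_{a\text{ monic over }\FF_q}\frac{x^{\deg a}}{[a](\theta)^n}\in\QQ(\theta)[[x]],\\
\tilde\pi_r:=\theta(-\theta)^{\frac1{q-1}}\prod_{i\ge1}\bigl(1-\theta^{1-q^i}\bigr)^{-1}.
\end{gather*}
The Euler product gives
\begin{equation}\label{euler}
\log\zeta_r(n;x)=\sum_{k\ge1}\frac{x^k}{k}\sum_{\xi\in\KK,\ \xi^{q^k}=\xi}\ \prod_{i=0}^{k-1}(\theta-\xi^{q^i})^{-n},
\end{equation}
so the choice of embedding does not matter. We shall see that $\zeta_r(n;x)$ is meromorphic on $\KK$ and is finite at $x=1$ when $\theta^n\ne p^r$. In that case we write $\zeta_r(n):=\zeta_r(n;1)$. If $\theta$ is treated as a variable, then $\zeta_r(n)$ lies in $\ZZ[[1/\theta]]$ and reduces modulo $p$ to the Carlitz zeta value.

For $\KK=\CC_p$, formula \eqref{euler} shows that $\zeta_r(n;\theta^nx)$ is the $L$-function of the unit-root $\sigma$-module $(1-z/\theta)^{-n}$ on the affine line (see \cite{Wan}). For $\KK=\CC$ it exhibits $\zeta_r(n;x)$ as a weighted Ruelle zeta function of the map $z\mapsto z^q$. Our main result is the following.

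\begin{theorem}\label{main}
Each $\zeta_r(n;x)$ has infinitely many zeros in $\KK$, and they are all simple. The family formed by
\begin{enumerate}
\item[(a)] the periods $\tilde\pi_r$, for $r\ge1$,
\item[(b)] the values $\zeta_r(n)$, for $r,n\ge1$ with $\theta^n\neq p^r$,
\item[(c)] the zeros of $\zeta_r(n;x)$, for $r,n\ge1$,
\end{enumerate}
is algebraically independent over $\QQ$.
\end{theorem}

Thus the Euler--Carlitz relations and the $p$-th power relations among the $\zeta_r(n)$ do not lift to characteristic zero. The lifts also let us compare different characteristics inside one field.

\begin{theorem}\label{allp}
Let $\KK=\CC$. The numbers in \textup{(a)} and \textup{(b)}, taken for all primes $p$ together, are algebraically independent over $\QQ$.
\end{theorem}

The simplest case of Theorem \ref{main}, with $q=\theta=2$ and $n=1$, says that the complex zeros of
\[
\sum_{i\ge0}\frac{u^i}{(2^2-2)(2^4-2)\cdots(2^{2^i}-2)}
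\]
are algebraically independent. The zeros in (c) are, up to sign, the reciprocal eigenvalues of a transfer operator. So the theorem also gives the algebraic independence of these eigenvalues.

In characteristic zero, Frobenius difference equations become Mahler equations. Denis applied Mahler's method to Carlitz's constants; see Pellarin's survey \cite{Pel} and the recent paper of Estienne \cite{Est}. For Mahler equations with algebraic coefficients, values at algebraic points are governed by Nishioka's theorem \cite{Nis} and by the work of Adamczewski and Faverjon \cite{AF}. Amou \cite{Amou} and Zorin \cite{Zor} treated transcendental points. The method has produced entire functions whose values at algebraic points are algebraically independent (see \cite{NTT}). These results do not reach our zeros, because a zero enters the difference equation as a \emph{coefficient}, and it is transcendental.

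Two limitations should be stated. We do not prove that zeros belonging to different primes $p$ are independent. We also prove nothing about non-integral exponents $n$, in either characteristic.

\subsection{Outline}
In \S\ref{sec2} we prove the transcendence inequality that we need, for difference equations with coefficients in a finitely generated subring of $\KK$. Section \ref{sec3} introduces the deformation series attached to the zeta functions and determines which of them and their derivatives are algebraically independent. In \S\ref{sec4} we write $\zeta_r(n;x)$ in terms of $n\times n$ determinants of these series. We prove a Schanuel inequality for the determinants (Theorem \ref{schanuel}) and deduce Theorems \ref{main} and \ref{allp}. To handle several constant fields at once we pass to a common power of Frobenius, as in \cite{CPY}.

\section{Difference equations and transcendence}\label{sec2}

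\subsection{Notation}
\subsubsection{Table of symbols}${}$\\
$\Qb:=$ the algebraic closure of $\QQ$ in $\KK$.\\
$\trdeg:=$ transcendence degree over $\QQ$.\\
$\ord:=$ order of vanishing at $t=0$.\\
$\vartheta:=t\,d/dt$.\\
$\partial_z^{(j)}:=\frac1{j!}(d/dz)^j$.\\
$\|P\|:=$ the largest absolute value of a coefficient of the polynomial $P$.

\subsubsection{Systems}
Let $Q\ge2$ be an integer and $R$ a ring. A \emph{$Q$-system} over $R$ is a vector $f\in R[[t]]^m$ together with a matrix $A\in\Mat_m(R[t])$ such that
\[
f(t)=A(t)f(t^Q).
\]
We put $A_k(t):=A(t)A(t^Q)\cdots A(t^{Q^{k-1}})$, so that $f(t)=A_k(t)f(t^{Q^k})$. If $R\subset\KK$, a point $\alpha$ with $0<|\alpha|<1$ is \emph{regular} when $\det A_k(\alpha)\ne0$ for all $k$.

\begin{theorem}\label{ineq}
Let $f$ be a $Q$-system over a finitely generated ring $R\subset\KK$, and let $\alpha\in\Qb$ be regular. Let $1\le n\le m$. Suppose that for every ring homomorphism $R\to\Qb$ the images of $f_1,\dots,f_n$ are algebraically independent over $\Qb(t)$. Then
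\[
\trdeg\QQ(R,f(\alpha))\ge n.
\]
\end{theorem}

For $R\subset\Qb\subset\CC$ this is Nishioka's theorem \cite[Thm.~4.2.1]{Nis}. The rest of the section gives a proof in the generality stated. The letters $C$ and $c$ denote positive constants which depend only on the data of the theorem and may change from line to line.

\subsubsection{Sizes}
Fix generators $y_1,\dots,y_e$ of $R$, with $e\ge1$. The length of an integer polynomial is the sum of the ordinary absolute values of its coefficients. For $E\ge1$, let $S(E)\subset R$ be the set of values at $y$ of integer polynomials of degree at most $E$ and length at most $2^E$. Then
\begin{equation}\label{size}
\#S(E)\le\exp(CE^{e+1}),\qquad |w|\le\exp(CE)\quad\text{for }w\in S(E).
\end{equation}

For $N\geq2$, let $\mathcal V_N$ be the space of $P\in\KK[t,X_1,\dots,X_n]$ of degree at most $N$ in $t$ and total degree at most $N$ in $X$. Its dimension $\nu$ is at least $cN^{n+1}$. Write
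\[
P(t,f_1,\dots,f_n)=\sum_{j\ge0}c_j(P)t^j .
\]
We have $f\equiv A_k(t)f(0)$ modulo $t^{Q^k}$. The entries of $A_k(t)f(0)$ are integer polynomials in $t$ and $y$, of degree at most $Ck$ in $y$ and length at most $2^{Ck}$. So if $P\in\mathcal V_N$ has coefficients in $S(E)$, then
\begin{equation}\label{coef}
c_j(P)\in S\bigl(E+CN\log(j+2)\bigr).
\end{equation}
In particular $f$ converges for $|t|<1$.

We call a finite family of nonzero numbers \emph{spread} if the absolute values of any two of them differ by a factor of at least $3$. The sums of the subfamilies of a spread family are pairwise distinct.

\subsection{A uniform zero estimate}
The next lemma is weaker than Nishioka's zero estimate \cite{Nis}, but its constant does not depend on the coefficients of the system. Its proof combines the section operators of Christol's theorem with the counting argument behind Abhyankar's inequality.

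\begin{lemma}\label{zero}
Let $f$ be a $Q$-system of size $m$ over any field, with $\deg A\le a$ and $a\ge1$. For $N\ge2$ let $V$ be the span of the series $t^if^\mu$ with $i\le aN$ and $|\mu|\le N$. Then every nonzero $g\in V$ satisfies $\ord g\le N^{C}$, where $C$ depends only on $m$, $a$ and $Q$.
\end{lemma}

\begin{proof}
By the difference equation, $g$ is a linear combination of series $t^if(t^Q)^\mu$ with $i\le2aN$ and $|\mu|\le N$. Hence $g=\sum_{0\le j<Q}t^jg_j(t^Q)$ with $g_j\in V$. One of the $g_j$ has order $\lfloor\ord g/Q\rfloor$. Repeating this, we find for each integer $w$ with $1\le w\le\ord g$ an element of $V$ whose order lies in $[w,Qw)$.

Let $K\ge1$ be an integer, put $B=2QK$, and suppose that $\ord g\ge B^{m+1}$. Choose $h_0,\dots,h_{m+1}\in V$ with $B^i\le\ord h_i<QB^i$. The $K^{m+2}$ monomials in the $h_i$ with exponents less than $K$ have distinct orders, so they are linearly independent. They are polynomials of degree $O(KN)$ in the $m+1$ series $t,f_1,\dots,f_m$. Therefore $K^{m+2}=O((KN)^{m+1})$, that is, $K=O(N^{m+1})$. Choosing $K$ just above this bound proves the lemma.
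\end{proof}

Return to the setting of Theorem \ref{ineq}, and let $M=\lfloor N^C\rfloor$ be the bound of Lemma \ref{zero}.

\begin{lemma}\label{lower}
Every $P\in\mathcal V_N$ satisfies $\max_{j\le M}|c_j(P)|\ge\|P\|\exp(-N^C)$.
\end{lemma}

\begin{proof}
We use the arithmetic Nullstellensatz \cite[Thm.~1]{KPS}. Let $F_1,\dots,F_s$ be integer polynomials in $e$ variables, of degree at most $\delta$ and logarithmic height at most $h$, with no common zero in $\Qb^e$. Then some nonzero integer $b$ equals $\sum G_iF_i$, where the $G_i$ are integer polynomials of degree $O_e(\delta^e)$, and $b$ and the $G_i$ have logarithmic height $O_e(\delta^e(h+\log s+\delta))$.

The matrix of $P\mapsto(c_j(P))_{j\le M}$ in the monomial basis has entries in $R$. By the hypothesis of Theorem \ref{ineq} and Lemma \ref{zero}, it has rank $\nu$ under every homomorphism $R\to\Qb$. It has at most $2^{M+1}$ minors of order $\nu$, and by \eqref{coef} they lie in $S(N^C)$. Apply the Nullstellensatz to polynomials representing these minors, together with fixed generators of the ideal of relations among the $y_i$. Evaluate the resulting identity at $y$.

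We have $|b|\ge\exp(-N^C)$, whether or not $\KK$ is archimedean. So some minor has absolute value at least $\exp(-N^C)$. Cramer's rule finishes the proof.
\end{proof}

\subsection{Gaps between small numbers}
The generators $y_i$ are arbitrary, so there is no Liouville inequality for the elements of $R$. The following lemma replaces it.

\begin{lemma}\label{gap}
Let $E\ge2$ and $B\ge E^C$. There is a power $T$ of $Q$ with $B^2\le T\le B^{4e+7}$ such that every $w\in S(E)$ satisfies
\[
|w|\ge\exp(-T/B)\qquad\text{or}\qquad|w|\le\exp(-BT).
\]
\end{lemma}

\begin{proof}
Suppose that for each $i=0,\dots,e+1$ some $w_i\in S(E)$ has $-\log|w_i|$ in $[B^{4i+1},B^{4i+4}]$. Let $K=\lfloor B/4\rfloor$. The $K^{e+2}$ monomials in the $w_i$ with exponents less than $K$ form a spread family. The sums of its subfamilies lie in $S(CKE)$. By \eqref{size} we get $K^{e+2}\le C(KE)^{e+1}$, which is false when $B\ge E^C$.

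So for some $i$ the interval contains no number $-\log|w|$ with $w\in S(E)$. Take for $T$ a power of $Q$ in $[B^{4i+2},B^{4i+3}]$.
\end{proof}

\subsection{Proof of Theorem \ref{ineq}}
Let $N$ be large. Apply Lemma \ref{gap} with $E=N^3$ and $B=N^{C_1}$. Here the constant $C_1$ exceeds by at least $1$ the exponents in Lemmas \ref{zero} and \ref{lower}, and is large enough for Lemma \ref{gap} and the estimates below. We obtain $T=Q^k$ with $k\le C\log N$. Call an element of $S(N^3)$ \emph{large} or \emph{negligible} according as it satisfies the first or the second inequality of Lemma \ref{gap}.

\subsubsection{Auxiliary polynomials}
For $E\le N^3-1$, declare two elements of $S(E)$ equivalent if their difference is negligible. This relation is transitive because $2\exp(-BT)<\exp(-T/B)$. Let $\kappa(E)$ be the logarithm of the number of classes. Then $\log2\le\kappa(E)\le N^C$.

Let $E_0=CN\log N$ bound the term $CN\log(j+2)$ in \eqref{coef} for $j\le M$. There are at least $c\log N$ numbers $E=2^iE_0$ in $[E_0,N^{1/(2n)}E_0]$. Hence one of them satisfies $\kappa(2E)\le C\kappa(E)$. Fix this $E$.

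Let $\mathcal S$ be the set of $P\in\mathcal V_N$ whose coefficients belong to a fixed set of representatives for the classes in $S(E)$. For $P\in\mathcal S$ and $j\le M$ we have $c_j(P)\in S(2E)$. If $P\ne P'$ lie in $\mathcal S$, then $\|P-P'\|\ge\exp(-T/B)$. By Lemma \ref{lower}, some $c_j(P-P')$ with $j\le M$ is not negligible, and so is large. Let $J$ be the set of integers which occur as the least such $j$ for some pair $P\neq P'$.

An element of $\mathcal S$ is determined by the classes of its $c_j$ with $j\in J$. Therefore $\nu\kappa(E)\le\#J\cdot\kappa(2E)$, and so
\[
\#J\ge cN^{n+1}.
\]
For each $j\in J$ we have a polynomial $P_j=P-P'$, with coefficients in $S(E+1)$, such that $c_j(P_j)$ is large and $c_i(P_j)$ is negligible for $i<j$.

\subsubsection{Many distinct values}
Put $\beta=\alpha^T$ and $\gamma_j=P_j(\beta,f_1(\beta),\dots,f_n(\beta))=\sum_ic_i(P_j)\beta^i$. The terms with $i<j$ contribute at most $M\exp(-BT)\le|\beta|^{M+1}$. By \eqref{size} and \eqref{coef}, the terms with $i>j$ contribute at most $\exp(N^C)|\beta|^{j+1}$. Finally $\exp(-T/B)\le|c_j(P_j)|\le\exp(N^C)$. Since $T\ge B^2$, it follows that
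\[
\log|\gamma_j|=(j+o(1))\,T\log|\alpha|
\]
as $N\to\infty$, uniformly in $j\in J$.

Fix an integer $h$ with $|\alpha|^h\le1/3$. The numbers $\alpha^{hi}\gamma_j$, for $0\le i<T/(2h)$ and $j\in J$, form a spread family. The sums of its subfamilies therefore form a set $\Sigma$ with
\begin{equation}\label{many}
\log\#\Sigma\ge cN^{n+1}T.
\end{equation}

\subsubsection{Counting the values}
Let $F=\QQ(\alpha,R,f(\alpha))$ and $\tau=\trdeg F$. We have $f(\beta)=A_k(\alpha)^{-1}f(\alpha)$. So after multiplication by $(\det A_k(\alpha))^N$, each element of $\Sigma$ is an integer polynomial in $\alpha$, $y$ and $f(\alpha)$. Its degree in $\alpha$ and the logarithm of its length are at most $CNT$. Its degree in the other arguments is at most $C(E+kN)\le N^{1+1/n}$.

We reduce modulo the minimal polynomial of $\alpha$ and clear a common denominator. The degree in $\alpha$ becomes bounded, and the other bounds keep their form.

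Choose a transcendence basis $Z_1,\dots,Z_\tau$ of $F$, and represent $F$ faithfully by matrices over $\QQ(Z)$. After clearing one more common denominator, the elements of $\Sigma$ become distinct matrices of a fixed size over $\ZZ[Z]$. Their entries have degree at most $CN^{1+1/n}$ and length at most $\exp(CNT)$. Hence
\[
\log\#\Sigma\le CNT\cdot N^{\tau(1+1/n)}.
\]
Compare this with \eqref{many} and let $N\to\infty$. We get $\tau\ge n^2/(n+1)>n-1$, so $\tau\geq n$. \qed

\section{A criterion for functional independence}\label{sec3}

\subsection{The deformation series}\label{series}
Fix $d\ge1$. Put $\ell=\operatorname{lcm}(1,\dots,d)$, $Q=p^\ell$ and $z=t^{1-Q}$. Let $\sigma_r$ be the substitution $t\mapsto t^{p^r}$ on $\KK((t))$, and let $\sigma=\sigma_\ell$. Note that $\vartheta\sigma=Q\sigma\vartheta$. Throughout, $1\le r\le d$ and $q=p^r$. We define
\[
\Omega_r:=\prod_{i\ge1}(1-\theta z^{-q^i}),\qquad\omega_r:=t^{q(Q-1)/(q-1)}\,\Omega_r .
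\]
Then $\sigma_r\omega_r=\omega_r/(z^q-\theta)$. For $1\le b\le n$ and $u\in\KK$, put
\begin{equation}\label{defG}
G_{r,n,b}(u):=\sum_{i\ge0}\frac{u^i}{(z^q-\theta)^n\cdots(z^{q^i}-\theta)^n\,(z^{q^{i+1}}-\theta)^b}.
\end{equation}
We drop $r$ and $n$ from the notation when they are fixed. The series is entire in $u$ and analytic in $z$ near $z=\theta$. It satisfies
\begin{equation}\label{eqG}
G_b-u(z^q-\theta)^{-n}\sigma_rG_b=(z^q-\theta)^{-b}.
\end{equation}
Let $W$ be the $\KK$-span of the functions $(z^q-\theta)^{-b}$ for $1\le b\le n$. For $\psi=\sum\psi_b(z^q-\theta)^{-b}\in W$, write $G_\psi=\sum\psi_bG_b$.

\begin{lemma}\label{rational}
Let $u\ne0$. Let $W_0$ be the space of $\psi\in W$ for which
\begin{equation}\label{rat}
\rho-u(z^q-\theta)^{-n}\sigma_r\rho=\psi
\end{equation}
has a solution $\rho\in\KK(t)$. Suppose that $W_0\ne0$. Then $u=1$, $(q-1)\mid n$ and $\dim W_0=1$. Moreover $W_0$ has a generator $\psi$ with algebraic coefficients, and
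\[
G_\psi=\rho+\kappa\,\omega_r^{-n}\qquad\text{with }\rho\in\Qb[z],\ \kappa\in\Qb^\times .
\]
\end{lemma}

\begin{proof}
Let $\rho\ne0$ solve \eqref{rat}, so that $u\sigma_r\rho=(z^q-\theta)^n(\rho-\psi)$. Count poles in $\KK^\times$ with multiplicity. The left side has $q$ times as many as $\rho$. The right side has at most as many as $\rho$, since $(z^q-\theta)^n\psi\in\KK[z]$. So $\rho$ has no such pole. The same comparison excludes a pole at $t=\infty$, where $z=0$. Thus $\rho\in\KK[1/t]$.

Let $\rho'$ be the sum of the terms of $\rho$ whose exponents are not divisible by $Q-1$. Since $q$ is prime to $Q-1$, we have $u\sigma_r\rho'=(z^q-\theta)^n\rho'$. As $\rho'$ vanishes at $t=\infty$, comparing orders there gives $\rho'=0$. So $\rho\in\KK[z]$.

Comparing leading terms in $z$ now gives $u=1$ and $(q-1)\deg\rho=qn$. Every nonzero solution has this degree. Hence the solutions $\rho$, for all $\psi\in W$ together, form a line. This line is defined over $\Qb$.

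By \eqref{eqG}, the series $\omega_r^n(G_\psi-\rho)$ is fixed by $\sigma_r$, so it is an algebraic constant $\kappa$. Finally $\kappa\ne0$, because $G_\psi$ vanishes at $t=0$ and $\rho$ does not.
\end{proof}

\begin{definition}
We call $(r,n,u)$ \emph{resonant} if $W_0\ne0$. In that case we fix an index $b_0$ which occurs in a generator of $W_0$, and put $\mathcal B(r,n,u):=\{1,\dots,n\}\setminus\{b_0\}$. Otherwise we put $\mathcal B(r,n,u):=\{1,\dots,n\}$.
\end{definition}

\subsection{Two lemmas}
Suppose that $g\in\KK((t))$ is not constant. After subtracting its constant term, the series $\sigma^ig$ have distinct orders. Therefore
\begin{equation}\label{const}
\text{a finite-dimensional $\sigma$-stable subspace of $\KK((t))$ lies in $\KK$.}
\end{equation}
The first lemma is a form of the Ostrowski--Kolchin theorem. Criteria of this type for Mahler equations are due to Kubota (see \cite[Ch.~3]{Nis}).

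\begin{lemma}\label{kolchin}
Let $E$ be a $\sigma$-stable field with $\KK\subset E\subset\KK((t))$. Let $h\in\KK((t))^m$ satisfy $\sigma h-Bh\in E^m$ for some $B\in\operatorname{GL}_m(\KK)$. If no nontrivial $\KK$-linear combination of the $h_i$ lies in $E$, then the $h_i$ are algebraically independent over $E$.
\end{lemma}

\begin{proof}
We may take $B$ lower triangular. By induction, $h_1,\dots,h_{m-1}$ are algebraically independent over $E$. They generate a $\sigma$-stable field $E'$. Suppose that $h_m$ is algebraic over $E'$, with minimal polynomial $X^s+a_1X^{s-1}+\cdots$. Apply $\sigma$ to this equation and compare second coefficients. We find that $h_m+a_1/s$ spans a $\sigma$-stable space. By \eqref{const} it is constant, so $h_m\in E'$.

Let $\partial_i=\partial/\partial h_i$, for $i<m$, be the partial derivatives of $E'$ over $E$. Differentiating the equation for $h_m$ gives
\[
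\sum_{j<m}B_{ji}\,\sigma(\partial_jh_m)=B_{mm}\partial_ih_m+B_{mi}.
\]
So $1$ and the $\partial_ih_m$ span a $\sigma$-stable space, and the $\partial_ih_m$ are constants. Then $h_m-\sum_i(\partial_ih_m)h_i\in E$, a contradiction.
\end{proof}

For $a\ge1$ put $\lambda_{r,a}:=\vartheta^{a-1}(\vartheta\omega_r/\omega_r)$. Then
\begin{equation}\label{action}
\sigma\omega_r\in\KK(t)^\times\omega_r,\qquad\sigma\lambda_{r,a}\in Q^{-a}\lambda_{r,a}+\KK(t).
\end{equation}

\begin{lemma}\label{omega}
The series $\vartheta^a\omega_r$, for $a\ge0$ and $r\le d$, are algebraically independent over $\KK(t)$. Equivalently, so are the $\omega_r$ and $\lambda_{r,a}$.
\end{lemma}

\begin{proof}
We separate the different $r$ by a large prime, as in \cite{CPY}. Take a nontrivial $\KK$-linear combination of the $\lambda_{r,a}$, and let $r$ be the least index that occurs. Let $i>d$ be prime, and let $t_0$ be a point where $z^{p^{ri}}=\theta$. Then $|t_0|<1$, and $\lambda_{r,a}$ has a pole of order exactly $a$ at $t_0$.

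If $\omega_{r'}(t_0)=0$, then comparing absolute values gives $r'\mid ri$, so $r'\mid r$. Hence the combination has a pole at $t_0$. As $i$ varies this gives infinitely many poles, so the combination is not rational. By \eqref{action} and Lemma \ref{kolchin}, the $\lambda_{r,a}$ are algebraically independent over $\KK(t)$.

It follows that the $\vartheta^a\omega_r$ with $a\le k$ generate an extension of $\KK(t)$ of transcendence degree at least $dk$. A nontrivial relation, differentiated repeatedly, would bound this degree by $(d-1)k+O(1)$.
\end{proof}

\subsection{Algebraic independence of the series}
For $j\in\{0,1\}$ put
\begin{equation}\label{defH}
H^j_{r,n,b}(u):=\omega_r^n\,(u\partial_u)^jG_{r,n,b}(u)=\sum_{i\ge0}i^ju^i\,\sigma_r^i\bigl(\omega_r^n(z^q-\theta)^{-b}\bigr).
\end{equation}
We call the indices \emph{admissible} if $u\ne0$, $b\in\mathcal B(r,n,u)$, and $j=0$ whenever $u=1$.

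\begin{theorem}\label{functional}
The series $\vartheta^a\omega_r$ and $\vartheta^aH^j_{r,n,b}(u)$, for all $a\ge0$ and all admissible indices, are algebraically independent over $\KK(t)$.
\end{theorem}

\begin{proof}
Let $E$ be the field generated over $\KK(t)$ by the $\omega_r$ and $\lambda_{r,a}$. Let $\mathcal H_{r,n}$ be the vector space whose basis is the set of admissible symbols $H^j_{r,n,b}(u)$, and put $\mathcal H=\bigoplus\mathcal H_{r,n}$. We write $\langle h\rangle$ for the series represented by $h\in\mathcal H$. Let $\sigma_r$ act on $\mathcal H_{r,n}$ by
\[
H^0\mapsto u^{-1}H^0,\qquad H^1\mapsto u^{-1}(H^1-H^0),
\]
and let $\sigma$ act as $\sigma_r^{\ell/r}$. These actions are invertible and locally finite. By \eqref{defH}, they agree with the actions on series modulo $\KK(t)\omega_r^n$. By Lemmas \ref{kolchin} and \ref{omega}, it suffices to show that a relation
\begin{equation}\label{rel}
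g:=\sum_{a=0}^{k}\vartheta^a\langle h_a\rangle\in E,\qquad h_a\in\mathcal H,
\end{equation}
forces $h_k=0$.

\emph{Step 1: if $h\in\mathcal H_{r,n}$ and $\langle h\rangle\in\KK(t)\omega_r^n+\KK$, then $h=0$.} Such elements $h$ form a $\sigma_r$-stable subspace. If it is nonzero, it contains an eigenvector. This eigenvector represents $\omega_r^nG_\psi(u)$ for a single $u$ and a nonzero $\psi$ supported on $\mathcal B(r,n,u)$. Write $\omega_r^nG_\psi(u)=\rho\omega_r^n+\kappa$ and apply $1-u\sigma_r$. Since $\omega_r$ is transcendental over $\KK(t)$, we obtain \eqref{rat}. So $\psi\in W_0$, contrary to the choice of $\mathcal B(r,n,u)$.

\emph{Step 2: differentiating a relation.} Let $N_r$ be the derivation $\omega_r\,\partial/\partial\omega_r$ of $E$, taken with respect to the generators above. Let $N_r$ also act on $\mathcal H$, as multiplication by $n$ on $\mathcal H_{r,n}$ and as zero on $\mathcal H_{r',n}$ for $r'\ne r$. Put $\mathfrak d_{r,0}=N_r$, and $\mathfrak d_{r,k}=\partial/\partial\lambda_{r,k}$ for $k\ge1$. We claim that \eqref{rel} implies
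\begin{equation}\label{key}
\mathfrak d_{r,k}\,g-\langle N_rh_k\rangle\in\KK,
\end{equation}
whether or not $h_k$ is zero.

Choose a nonzero polynomial $\chi$ over $\KK$ with $\chi(Q^{-a}\sigma)h_a=0$ in $\mathcal H$ for all $a$. Then $\beta_a:=\chi(Q^{-a}\sigma)\langle h_a\rangle$ lies in $\bigoplus_{r,n}\KK(t)\omega_r^n$, and
\[
\chi(\sigma)g=\sum_{a\le k}\vartheta^a\beta_a .
\]
For $\beta\in\KK(t)\omega_r^n$ and $a\geq1$, the series $\vartheta^a\beta$ involves only $\omega_r$ and $\lambda_{r,1},\dots,\lambda_{r,a}$. The last of these occurs only in the term $n\lambda_{r,a}\beta$. By \eqref{action} we also have $\mathfrak d_{r,k}\sigma=Q^{-k}\sigma\mathfrak d_{r,k}$. Applying $\mathfrak d_{r,k}$ therefore gives
\[
\chi(Q^{-k}\sigma)\,\mathfrak d_{r,k}g=N_r\beta_k=\chi(Q^{-k}\sigma)\langle N_rh_k\rangle .
\]
Now \eqref{key} follows from \eqref{const}.

\emph{Step 3: conclusion.} Suppose that $h_k\ne0$. Then $N_rh_k\ne0$ for some $r$. By \eqref{key}, the space $\{h\in\mathcal H:\langle h\rangle\in E\}$ is nonzero. By \eqref{key} with $k=0$, it is stable under every $N_r$. So it contains a nonzero element $h$ of some $\mathcal H_{r,n}$.

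Apply \eqref{key} to $g=\langle h\rangle$, for every $k\geq0$. We find that $N_rg-ng$ is constant, and that $\mathfrak d_{r',k}g$ is constant for $(r',k)\ne(r,0)$. Adding a constant to $g$, we get $g'$ with $N_rg'=ng'$. The other derivations commute with $N_r$. So each constant $\mathfrak d_{r',k}g'$ is multiplied by $n$ under $N_r$, and must be zero. Thus $g'\in\KK(t)\omega_r^n$, contrary to Step 1.
\end{proof}

\section{Application to zeta values and zeta zeros}\label{sec4}

\subsection{A formula for the zeta function}
Define the entire function
\begin{equation}\label{defD}
\Delta_{r,n}(u):=\det\Bigl(\delta_{ac}+u\,\partial_z^{(a-1)}G_{r,n,n+1-c}(u)\big|_{z=\theta}\Bigr)_{1\le a,c\le n}.
\end{equation}
The next formula takes the place of the Anderson--Thakur formula in \cite{CY}. It combines Dwork's trace formula with a finite rank reduction, of the kind used by Levin, Sodin and Yuditskii \cite{LSY} for Ruelle operators with rational weights.

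\begin{proposition}\label{formula}
With $\epsilon=(-1)^n$ and $q=p^r$, we have
\[
\zeta_r(n;x)=\frac{\Delta_{r,n}(\epsilon x)}{(1-q\theta^{-n}x)\,\Delta_{r,n}(\epsilon qx)}.
\]
\end{proposition}

\begin{proof}
On each side, the coefficient of $x^k$ is a rational function of $\theta$ over $\QQ$ whose finite poles lie at $0$ and at roots of unity. So we may assume that $\KK=\CC$ and that $\theta>1$ is real.

Let $\mathcal O$ be the Hardy space of a disc $|z|<\varrho$, where $\theta<\varrho<\theta^q$. Put
\[
\Phi=(z-\theta)^{-n},\qquad\mathcal C\Bigl(\sum a_jz^j\Bigr)=\sum a_{qj+q-1}z^j,\qquad Lg=\mathcal C(\Phi g).
\]
For $g\in\mathcal O$, the function $Lg$ is holomorphic on $|z|<\theta^q$. Hence $L$ is of trace class on $\mathcal O$. We have $L^kg=\mathcal C^k(\Phi_kg)$, where $\Phi_k(z)=\prod_{i<k}\Phi(z^{q^i})$. So $\Tr L^k$ is the sum of the coefficients of $z^{(q^k-1)j}$ in $\Phi_k$ over $j\ge1$. Therefore
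\[
\sum_{\xi^{q^k}=\xi}\Phi_k(\xi)=q^k\Phi(0)^k+(q^k-1)\Tr L^k .
\]
By \eqref{euler}, it remains to prove that $\det(1-uL)=\Delta_{r,n}(u)$.

Let $\mathcal P$ be the span of the functions $p_a=(z-\theta)^{-a}$ for $1\le a\le n$. Let $\pi g\in\mathcal P$ be the principal part of $\Phi g$ at $\theta$, and put $L_0=L-\mathcal C\pi$. Then $L_0z^j$ is a polynomial of degree less than $j$, so $\det(1-uL_0)=1$. For small $u$ it follows that
\[
\det(1-uL)=\det\Bigl(1-u\sum_{i\ge0}u^i\,\pi L_0^i\,\mathcal C\ \Big|\ \mathcal P\Bigr).
\]
Put $e_y=1/(z-y)$. Then $\mathcal Ce_y=e_{y^q}$. For $|y|>\varrho$, partial fractions give
\[
L_0e_y=\Phi(y)e_{y^q},\qquad\pi e_y=-\sum_{b=1}^n(y-\theta)^{-b}p_{n+1-b}.
\]
Since $\mathcal Cp_a=\partial_y^{(a-1)}e_{y^q}|_{y=\theta}$, we obtain
\[
-\sum_{i\ge0}u^i\,\pi L_0^i\,\mathcal Cp_a=\sum_{b=1}^n\partial_z^{(a-1)}G_b(u)\big|_{z=\theta}\;p_{n+1-b}.
\]
So the determinant is \eqref{defD}.
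\end{proof}

\begin{remark}\label{exception}
For $q=2$, $n=1$ and $u=1$, the polynomial $\rho=-(z^2+\theta)/(\theta^2+\theta)$ solves \eqref{rat} with $\psi=(z^2-\theta)^{-1}$. Here $\kappa=1/(\theta^2+\theta)$, and Lemma \ref{rational} gives
\[
\Delta_{1,1}(1)=-\tilde\pi_1/(\theta^2+\theta)\qquad(p=2).
\]
This identity reduces modulo $2$ to an Euler--Carlitz relation. It is the only exception in the next theorem.
\end{remark}

\subsection{A Schanuel inequality}
Fix $\alpha\in\Qb$ with $\alpha^{1-Q}=\theta$. Then $\tilde\pi_r\Omega_r(\alpha)\in\Qb^\times$.

Let $(r_i,n_i,u_i)$, for $1\le i\le s$, be distinct triples with $r_i\le d$ and $u_i\in\KK^\times$. Choose $k\geq1$ with $k\ge n_i$ for all $i$. Consider the following lists of numbers:
\begin{align*}
Y&:=\bigl((\vartheta^a\Omega_r)(\alpha)\bigr)_{r\le d,\ 0\le a<k},\\
X_i&:=\bigl(\partial_z^{(a)}G_{r_i,n_i,b}(u_i)|_{z=\theta}\bigr)_{0\le a<n_i,\ b\in\mathcal B(r_i,n_i,u_i)}.
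\end{align*}
If $u_i\ne1$, let $X_i'$ be defined like $X_i$, with $\partial_uG$ in place of $G$.

\begin{proposition}\label{values}
Let $Z$ be the list formed by $Y$, all the $X_i$, and any of the $X_i'$. Then $\trdeg\QQ(u_1,\dots,u_s,Z)$ is at least the length of $Z$.
\end{proposition}

\begin{proof}
By \eqref{eqG} we have
\begin{align*}
\Omega_r^n&=(1-\theta z^{-q})^n\,\sigma_r\Omega_r^n,\\
\Omega_r^nG_b&=z^{-qb}(1-\theta z^{-q})^{n-b}\,\sigma_r\Omega_r^n+uz^{-qn}\,\sigma_r(\Omega_r^nG_b).
\end{align*}
For fixed $r$, take the first equation for $n=1$, and both equations for each triple with $r_i=r$ and each $b\le n_i$. Differentiate them with $\vartheta$ and $\partial_u$ to the orders that occur in $Z$. This gives a triangular $q$-system. Its diagonal entries have the form $q^a(1-\theta z^{-q})^n$ or $q^au_iz^{-qn}$.

Iterate this system $\ell/r$ times and take the direct sum over $r$. We obtain a $Q$-system $f$ over the ring $R$ generated by $\theta$, the $u_i^{\pm1}$, and the inverses of the nonzero differences $u_i-u_j$ and $u_i-1$. The point $\alpha$ is regular because $|\theta|>1$.

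Let $\iota:R\to\Qb$ be a homomorphism. After composing it with an automorphism of $\Qb$, we may assume that $\iota(\theta)=\theta$. The triples $(r_i,n_i,\iota u_i)$ are still distinct, $\iota u_i\neq0$, and $\iota u_i=1$ only if $u_i=1$. By Theorem \ref{functional}, the components of $\iota f$ that correspond to the entries of $Z$ are algebraically independent over $\Qb(t)$. So by Theorem \ref{ineq}, $\trdeg\QQ(R,f(\alpha))$ is at least the length of $Z$.

Finally, all entries of $f(\alpha)$ lie in $\Qb(u_1,\dots,u_s,Z)$. This follows from $\vartheta=(1-Q)z\,d/dz$ and, for an omitted index $b_0$, from Lemma \ref{rational}.
\end{proof}

\begin{theorem}\label{schanuel}
Let $(r_i,n_i,u_i)$, for $1\le i\le s$, be distinct triples with $r_i\le d$ and $u_i\in\KK^\times$. If $p=2$, assume that none of them is $(1,1,1)$. Then
\[
\trdeg\QQ\bigl(\tilde\pi_1,\dots,\tilde\pi_d,\ u_1,\dots,u_s,\ \Delta_{r_1,n_1}(u_1),\dots,\Delta_{r_s,n_s}(u_s)\bigr)\ge d+s .
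\]
\end{theorem}

\begin{proof}
The case $s=0$ follows at once from Proposition \ref{values}. In particular each $\tilde\pi_r$ is transcendental.

In general, let $F$ be the compositum of $\Qb$ and the field in the statement. It contains the $d$ numbers $\Omega_r(\alpha)$. We claim that each list $X_i$ satisfies a nontrivial polynomial equation over $F(Y)$, namely \eqref{defD}.

If the triple is not resonant, the $n_i^2$ matrix entries are affine coordinates for $X_i$. So the determinant is a nonconstant polynomial in $X_i$.

If the triple is resonant, then $u_i=1$, and $n_i\ge2$ by Lemma \ref{rational} and our assumption. Replace the column belonging to $b_0$ by the combination of columns belonging to $\psi$. This multiplies the determinant by $\psi_{b_0}\ne0$. By Lemma \ref{rational}, the new column has entries in $\Qb(Y)$. Its first entry lies in $\Qb+\Qb^\times\tilde\pi_{r_i}^{n_i}$, so it is nonzero. The entries of the other columns are affine coordinates for $X_i$. Again the determinant is nonconstant, and the claim follows.

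Let $Z$ consist of $Y$ and the $X_i$, and let $m$ be its length. We have shown that $F(Z)$ has transcendence degree at most $m-d-s$ over $F$. Proposition \ref{values} gives $\trdeg F(Z)\ge m$, and the theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Write $\Delta=\Delta_{r,n}$. We have $\Delta(0)=1$. By Theorem \ref{schanuel} and Remark \ref{exception}, $\Delta(u)$ is transcendental for every nonzero algebraic $u$. So all zeros of $\Delta$ are transcendental. Also, $\Delta$ is not a polynomial, since its Taylor coefficients are algebraic. Over $\CC_v$ it therefore has infinitely many zeros. Over $\CC$ the same holds by Hadamard's theorem, because \eqref{defG} shows that $\Delta$ has order zero.

Suppose that $u$ is a multiple zero. Then $u\ne1$, so $(r,n,u)$ is not resonant. Apply Proposition \ref{values} to this single triple, with $Z=(Y,X_1,X_1')$. Let $U$ be the matrix in \eqref{defD}, and let $U'$ be its derivative in $u$. Their entries are affine coordinates for $(X_1,X_1')$ over $\QQ(u)$. They satisfy
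\[
\det U=0,\qquad\Tr(\operatorname{adj}(U)\,U')=0 .
\]
The first polynomial is irreducible and does not divide the second. So these equations define a variety of codimension $2$. Hence $\trdeg\QQ(u,Z)$ is less than the length of $Z$, a contradiction. Thus all zeros of $\Delta$ are simple.

Now take finitely many pairs $(r,n)$. For each pair take the triples $(r,n,\epsilon)$ and $(r,n,\epsilon q)$, and the triples $(r,n,u)$ for finitely many zeros $u$ of $\Delta_{r,n}$. These triples are distinct. None of them is $(1,1,1)$, since $\epsilon=-1$ when $n=1$. In each triple, one of $u$ and $\Delta_{r,n}(u)$ is rational. So Theorem \ref{schanuel} shows that the numbers
\[
\tilde\pi_r,\qquad\Delta_{r,n}(\epsilon),\qquad\Delta_{r,n}(\epsilon q),\qquad\text{the zeros of }\Delta_{r,n}
\]
form an algebraically independent family.

In particular, no two zeros of $\Delta_{r,n}$ have ratio $q$. Hence no cancellation occurs in Proposition \ref{formula}. The zeros of $\zeta_r(n;x)$ are therefore the numbers $\epsilon u$ with $\Delta_{r,n}(u)=0$, and they are simple. When $\theta^n\ne q$, the value $\zeta_r(n)$ is a nonzero algebraic multiple of $\Delta_{r,n}(\epsilon)/\Delta_{r,n}(\epsilon q)$. This proves the theorem. \qed

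\subsection{Proof of Theorem \ref{allp}}
We use the purity theorem of Adamczewski and Faverjon for independent transformations \cite{AF}, in the following special case. Let $Q_1,\dots,Q_h$ be pairwise multiplicatively independent. For each $i$, let $f^{(i)}$ be a $Q_i$-system over $\Qb\subset\CC$, and let $\alpha_i\in\Qb$ be regular for it. Then
\[
\trdeg\Qb\bigl(f^{(1)}(\alpha_1),\dots,f^{(h)}(\alpha_h)\bigr)=\sum_{i=1}^h\trdeg\Qb\bigl(f^{(i)}(\alpha_i)\bigr).
\]

Take finitely many primes $p$. For each of them, use the system in the proof of Proposition \ref{values} for finitely many triples $(r,n,\epsilon)$ and $(r,n,\epsilon q)$. It has algebraic coefficients, and its base is a power of $p$. The field generated over $\Qb$ by its values contains the corresponding $\tilde\pi_r$ and $\zeta_r(n)$. By the purity theorem, these fields are algebraically independent over $\Qb$. Within each field, the numbers in question are algebraically independent by Theorem \ref{main}. \qed

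\begin{thebibliography}{99}

\bibitem{AF} B. Adamczewski and C. Faverjon, \emph{Mahler's method in several variables and finite automata}, arXiv:2012.08283.

\bibitem{Amou} M. Amou, \emph{Algebraic independence of the values of certain functions at a transcendental number}, Acta Arith. \textbf{59} (1991), 71--82.

\bibitem{ABP} G. W. Anderson, W. D. Brownawell and M. A. Papanikolas, \emph{Determination of the algebraic relations among special $\Gamma$-values in positive characteristic}, Ann. of Math. (2) \textbf{160} (2004), 237--313.

\bibitem{CPY} C.-Y. Chang, M. A. Papanikolas and J. Yu, \emph{Frobenius difference equations and algebraic independence of zeta values in positive equal characteristic}, Algebra Number Theory \textbf{5} (2011), 111--129.

\bibitem{CY} C.-Y. Chang and J. Yu, \emph{Determination of algebraic relations among special zeta values in positive characteristic}, Adv. Math. \textbf{216} (2007), 321--345.

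\bibitem{Est} G. Estienne, \emph{Mahler's method and Carlitz logarithm}, arXiv:2603.18832.

\bibitem{KPS} T. Krick, L. M. Pardo and M. Sombra, \emph{Sharp estimates for the arithmetic Nullstellensatz}, Duke Math. J. \textbf{109} (2001), 521--598.

\bibitem{LSY} G. Levin, M. Sodin and P. Yuditskii, \emph{Ruelle operators with rational weights for Julia sets}, J. Anal. Math. \textbf{63} (1994), 303--331.

\bibitem{Nis} Ku. Nishioka, \emph{Mahler functions and transcendence}, Lecture Notes in Math. 1631, Springer, 1996.

\bibitem{NTT} Ku. Nishioka, T. Tanaka and Y. Tanuma, \emph{Mahler method and vanishing theorem}, arXiv:2610.23435.

\bibitem{Pap} M. A. Papanikolas, \emph{Tannakian duality for Anderson--Drinfeld motives and algebraic independence of Carlitz logarithms}, Invent. Math. \textbf{171} (2008), 123--174.

\bibitem{Pel} F. Pellarin, \emph{An introduction to Mahler's method for transcendence and algebraic independence}, arXiv:1005.1216.

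\bibitem{Wan} D. Wan, \emph{Meromorphic continuation of $L$-functions of $p$-adic representations}, Ann. of Math. (2) \textbf{143} (1996), 469--498.

\bibitem{Zor} E. Zorin, \emph{Algebraic independence and normality of the values of Mahler's functions}, arXiv:1309.0105.

\end{thebibliography}

\end{document}
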